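\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
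\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Shadowing implies structural stability]
{Shadowing implies structural stability\\ for operators on separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37C20, 37B65, 47A16; Secondary 37C15, 46B80, 57N20.}
\keywords{Shadowing property, structural stability, generalized hyperbolicity, Grobman-Hartman theorem, soft maps}

\begin{abstract}
We prove that every invertible operator with the shadowing property on a separable Banach space is strongly structurally stable.
This answers a question of Bernardes and Messaoudi for separable spaces.
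The result was known for operators whose unimodular eigenspaces are complemented.
Combined with recent work of several authors, it shows that strong structural stability, topological stability and shadowing
coincide on separable complex Banach spaces, and hold exactly when $\lambda I - T$ is surjective for every unimodular $\lambda$.
We deduce a Grobman-Hartman theorem that requires no splitting of the space.
We also show that structurally stable operators need not be generalized hyperbolic,
which solves a problem of Bernardes, Caraballo, Darji, F\'avaro and Peris.
The conjugacies are constructed by methods of infinite-dimensional topology, and an example shows that,
unlike the classical ones, they cannot always be uniform homeomorphisms.
\end{abstract}

\maketitle


\section{Introduction}

An invertible operator $T$ on a Banach space $X$ is {\em structurally stable} if there is $\eps > 0$ such that $T + f$ is
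topologically conjugate to $T$ for every map $f : X \to X$ with $\|f\|_\infty \leq \eps$ and $\Lip(f) \leq \eps$.
It is {\em strongly structurally stable} if, by taking $\eps$ small, the conjugacy can be made as close to the identity as we wish
in the supremum distance. The basic result on these notions goes back to Hartman, Palis and Pugh \cite{Har60,Pal68,Pug69}:
\textit{invertible hyperbolic operators are strongly structurally stable.}
In finite dimensions there are no other structurally stable operators \cite{Rob72}.
In infinite dimensions there are, as Bernardes and Messaoudi discovered \cite{BM21}.
They later proved the strong structural stability of all {\em generalized hyperbolic} operators \cite{BM20}, that is,
of those $T$ for which $X = M \oplus N$ with closed subspaces such that $T(M) \subset M$, $T^{-1}(N) \subset N$,
and both $T|_M$ and $T^{-1}|_N$ have spectral radius less than $1$.

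Generalized hyperbolic operators arose in the study of a different property \cite{BCDMP18,CGP21}.
We say that $T$ has the {\em shadowing property} if for every $\eps > 0$ there is $\eta > 0$ such that, whenever
$\|y_{m+1} - Ty_m\| < \eta$ for all $m \in \Z$, some $x \in X$ satisfies $\|y_m - T^m x\| < \eps$ for all $m \in \Z$.
Every generalized hyperbolic operator has this property \cite[Theorem~A]{BCDMP18}.
These results led to two questions about the class of stable operators.
\begin{itemize}
\item [(Q1)] \textit{Is every invertible operator with the shadowing property structurally stable?}
  This was asked by Bernardes and Messaoudi \cite{BM19}. For the strong version, see \cite{Bay21} and \cite[Question~1.1]{MNST26}.
\item [(Q2)] \textit{Is every structurally stable operator generalized hyperbolic?}
  This is the second part of Problem~F of Bernardes, Caraballo, Darji, F\'avaro and Peris \cite{BCDFP25}.
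\end{itemize}

For weighted shifts on the classical sequence spaces, shadowing and strong structural stability are equivalent \cite{Bay21,BM21}.
For general invertible operators on complex Banach spaces, the following has been established recently
($\T$ denotes the unit circle).
\begin{itemize}
\item \textit{$T$ has the shadowing property if and only if $\lambda I - T$ is surjective for all $\lambda \in \T$}
  (Dragi\v{c}evi\'c and Pituk \cite[Theorem~2.2]{DP1}).
\item \textit{$T$ has the shadowing property if and only if it is topologically stable}
  (\cite[Corollary~15]{BCDFP25} and \cite{DP2}).
  Topological stability means that every homeomorphism $S$ uniformly close to $T$ satisfies $h \circ S = T \circ h$
  for a continuous map $h$ uniformly close to the identity. The map $h$ need not be bijective.
\item \textit{Strong structural stability implies shadowing, and the converse holds if $\Ker(\lambda I - T)$ is complemented
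  for all $\lambda \in \T$} (Messaoudi, Tofanin Neto, Saavedra and Tsokanos \cite[Theorems~3.1 and~3.5]{MNST26}).
  This settles (Q1) for Hilbert spaces.
\item \textit{Shadowing does not imply generalized hyperbolicity} (Pituk \cite{Pit26} and \cite{MNST26}).
  The examples in \cite{MNST26} act on $\ell_p$, $1 < p < \infty$, $p \neq 2$, and have an uncomplemented unimodular eigenspace,
  so the preceding theorem does not decide whether they are stable.
\end{itemize}

Thus, what remains of (Q1) is the case of uncomplemented eigenspaces. We settle it for all separable spaces.

\begin{theorem}\label{Main}
Let $T$ be an invertible operator with the shadowing property on a separable real or complex Banach space $X$.
There are $\eps > 0$ and $K > 0$ such that, for every bounded map $f : X \to X$ with $\Lip(f) \leq \eps$,
there is a homeomorphism $h : X \to X$ with
\[
h \circ (T + f) = T \circ h \ \ \ \text{ and } \ \ \ \|h - I\|_\infty \leq K \|f\|_\infty.
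\]
In particular, $T$ is strongly structurally stable.
\end{theorem}

The known proofs of structural stability apply the contraction principle to a linear right inverse of the difference operator
$(y_m) \mapsto (y_{m+1} - Ty_m)$. Shadowing only says that this operator is surjective on bounded sequences.
A continuous nonlinear right inverse still exists, and it yields the semiconjugacies of \cite{DP2}, but it gives no way to invert them.

We proceed differently, by showing that $T$ and $T+f$ are conjugate to one and the same shift.
An orbit of $T+f$ can be approximated by pseudotrajectories $y^0,y^1,y^2,\ldots$ with geometrically decreasing errors.
The choices available in passing from $y^n$ to $y^{n+1}$ form a space that does not depend on $f$,
but many sequences of choices lead to the same orbit.
To remove this redundancy we record every choice, at later and finer scales, by adding small bounded orbits of $T$.
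We arrange that the record can be read off from the limit and that every orbit carries exactly one record.
There is room for this when the unimodular eigenspaces are infinite-dimensional, and otherwise the classical argument applies.

In Section~\ref{LinSection} we derive from shadowing the linear tools for correcting and for marking pseudotrajectories
(Lemma~\ref{Green} and Proposition~\ref{Marks}).
Section~\ref{SoftSection} contains the topological tools, including a parametric form of a theorem of Toru\'nczyk \cite{Tor74}.
In Section~\ref{CodeSection} we construct the code used for the records (Proposition~\ref{Code}).

In Section~\ref{MainSection} we obtain the shift model (Theorem~\ref{Model}) and deduce Theorem~\ref{Main}.

In Section~\ref{AppSection} we characterize strong structural stability (Corollary~\ref{Char}),
extend the Grobman-Hartman theorem (Corollary~\ref{GHT}) and answer (Q2) in the negative (Corollary~\ref{NotGH}).
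We also show that the conjugacies in Theorem~\ref{Main} cannot always be uniform homeomorphisms (Example~\ref{Ex}).
Two open problems are stated in Section~\ref{FinalSection}.


\section{Linear consequences of the shadowing property}\label{LinSection}

Theorem~\ref{Main} depends only on the real structure of $X$, so all spaces are real until Section~\ref{AppSection}.
We write $\N = \{1,2,\ldots\}$. The group of invertible operators on $X$ is $GL(X)$, and $T_\C$ is the complexification of $T$.
The open and closed unit balls of a Banach space $V$ are $B_V$ and $\ov{B}_V$. We regard $\ell_1$ as a subset of $c_0$.

Sets of sequences always carry the {\em product topology}.
The supremum distance $\|y - \wt{y}\|_\infty \in [0,\infty]$ is used for estimates only.
The shift is $(\sigma y)_m = y_{m+1}$, and a map between sets of bilateral sequences is called {\em equivariant} if it is
continuous and commutes with $\sigma$. A map defined on $V$ acts on $V^\Z$ coordinatewise and keeps its name.
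A {\em convolution operator} is a map of the form
\[
(\bA d)_m = \sum_{k \in \Z} A_{m-k}\, d_k,
\]
where the $A_m$ are bounded operators with $\sum_m \|A_m\| < \infty$.
It acts on bounded sequences and is equivariant on each ball $\{\|d\|_\infty \leq c\}$.

\begin{remark}\label{Picard}
We shall often take the fixed point of a contraction for a supremum distance, depending on a parameter.
In each case the Picard iterates are equivariant functions of the parameter and converge uniformly with respect to it.
Hence the fixed point is an equivariant function of the parameter.
\end{remark}

In this section $X$ is separable and $T \in GL(X)$ has the shadowing property. Put
\[
(Ly)_m := y_{m+1} - Ty_m \ \ \ \ (y \in X^\Z).
\]
Let $\delta_0$ be the sequence equal to $1$ at $0$ and to $0$ elsewhere.
For a summable sequence $g$ and $\lambda \in \T$, let $\wh{g}(\lambda) := \sum_m \lambda^{-m} g_m$,
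so that $\wh{\sigma g}(\lambda) = \lambda \wh{g}(\lambda)$.
The next lemma is essentially known (see \cite{DP1,DP2,MNST26}).

\begin{lemma}\label{Green}
The following properties hold:
\begin{itemize}
\item [\rm (a)] There are $c > 0$ and $\kappa \in (0,1)$ such that for each $x \in X$ there is $g \in X^\Z$ with
  $Lg = \delta_0 x$ and $\|g_m\| \leq c\, \kappa^{|m|} \|x\|$ for all $m$.
\item [\rm (b)] There are an operator $q : \ell_1 \to X$ with $q(B_{\ell_1}) = B_X$ and a convolution operator $\bG$ such that
  $L \bG d = q d$ for every bounded $d \in \ell_1^\Z$.
\item [\rm (c)] For $\lambda \in \T$, the operator $\lambda I - T_\C$ is surjective, and the dimension of its kernel
  (finite or $\infty$) does not depend on $\lambda$. We call it the {\em multiplicity} of $T$.
\item [\rm (d)] If the multiplicity is finite, there is a convolution operator $\bA$ with $L \bA z = z$ for every bounded $z \in X^\Z$.
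\end{itemize}
\end{lemma}

\begin{proof}
(a): If $\|z\|_\infty$ is small, we solve $Ly = z$ recursively and subtract from $y$ an orbit that shadows it.
This shows that $L$ is surjective on $\ell_\infty(\Z,X)$. Surjectivity is an open condition, so
$(L_\kappa y)_m := \kappa^{|m+1|-|m|} y_{m+1} - Ty_m$ is surjective for some $\kappa \in (0,1)$.
Solve $L_\kappa y = \delta_0 x$ with $\|y\|_\infty \leq c \|x\|$ and put $g_m := \kappa^{|m|} y_m$.

\smallskip\noindent
(b): Let $q$ map the unit vectors of $\ell_1$ to a dense sequence $(x_j)$ in $B_X$.
Let $G_m$ map the $j$th unit vector to the $m$th term of the sequence given by (a) for $x_j$.

\smallskip\noindent
(c): Part (a) also holds for $T_\C$, and it gives $(\lambda I - T_\C)\wh{g}(\lambda) = x$.
The dimension of the kernel is then the semi-Fredholm index, which is locally constant.

\smallskip\noindent
(d): Each $\lambda I - T_\C$ has a bounded right inverse. Neumann series and a smooth partition of unity give a
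$C^\infty$ family $A(\lambda) = \sum_m \lambda^{-m} A_m$ of right inverses on $\T$.
Then $\sum_m \|A_m\| < \infty$ and $A_{m+1} - T_\C A_m = \delta_0(m) I$. Now take real parts.
\end{proof}

When the multiplicity is infinite, any bounded sequence in $\ell_1$ can be written into a bounded orbit of $T$
and read back in $c_0$.

\begin{proposition}\label{Marks}
If $T$ has infinite multiplicity, there are an operator $\pi : X \to c_0$ and a convolution operator $\bJ$ such that
\[
L \bJ a = 0 \ \ \text{ and } \ \ \pi \bJ a = a \ \ \ \text{ for every bounded } a \in \ell_1^\Z.
\]
\end{proposition}

\begin{proof}
Write $[x^*,x] := (x^*(T^m x))_{m \in \Z}$. Call a sequence $(x_j,x_j^*)_{j \in \N}$ in $X \times X^*$ {\em admissible} if
\[
\sum_{m \in \Z} \sup_j \|T^m x_j\| < \infty \ \ \ \text{ and } \ \ \ x_j^* \to 0 \text{ weak}^*.
\]
By dominated convergence, $[x_j^*,x_i] \to 0$ in $\ell_1(\Z)$ as $j \to \infty$ for each $i$, and $([y_j^*,x_j])_j$ is relatively
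compact in $\ell_1(\Z)$ for each bounded sequence $(y_j^*)$.
Let $\cI \subset \ell_1(\Z)$ be the set of all limits $\lim_j [x_j^*,x_j]$ of admissible sequences.

\smallskip\noindent
\textbf{Step 1.} \textit{Let $c \in \cI$ and let $E \subset X^*$ be countable. Then $c$ is the limit of an admissible sequence
such that $[x^*,x_j] \to 0$ for all $x^* \in E \cup \{x_i^* : i \in \N\}$.}

\smallskip
Take any admissible sequence with limit $c$. Passing to a subsequence, we may assume that $([x^*,x_j])_j$ converges for each
of these $x^*$ and that $[x_j^*,x_{j-1}] \to 0$. The sequence $(x_{2j} - x_{2j-1},x_{2j}^*)_j$ is as required.

\smallskip\noindent
\textbf{Step 2.} \textit{$\cI$ is an ideal of the real convolution algebra $\ell_1(\Z)$.}

\smallskip
Replacing $x_j$ by $\sum_k b_k T^{-k} x_j$ changes the limit $c$ into $b * c$.
Let $(x_j,x_j^*)$ and $(y_j,y_j^*)$ have limits $c$ and $c'$. By Step~1, we may assume that $[x_i^*,y_j] \to 0$ for each $i$.
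If $k_j$ increases fast enough, then $(x_j + y_{k_j},x_j^* + y_{k_j}^*)_j$ has limit $c + c'$.

\smallskip\noindent
\textbf{Step 3.} \textit{For each $\lambda \in \T$, there is $c \in \cI$ with $\wh{c}(\lambda) \neq 0$.}

\smallskip
Fix a dense sequence in $X_\C$ and let $F_j$ be the span of its first $j$ terms.
By Riesz's lemma, $\Ker(\lambda I - T_\C)$ contains an infinite $\frac{9}{10}$-separated set of unit vectors.
Since bounded subsets of $F_j$ are totally bounded, one of these vectors, say $u_j$, has $\dist(u_j,F_j) \geq 1/3$.
Choose $u_j^* \in X_\C^*$ vanishing on $F_j$ with $u_j^*(u_j) = 1$ and $\|u_j^*\| \leq 3$. Then $u_j^* \to 0$ weak$^*$.

Let $g^j$ be given by Lemma~\ref{Green}(a) for $u_j$. Since $L(\delta_0 u_j) = (\sigma - \lambda)(\delta_0 u_j)$, the sequence
\[
k^j := \delta_0 u_j - (\sigma - \lambda) g^j
\]
is an orbit of $T_\C$. It decays exponentially, uniformly in $j$, and $\wh{k^j}(\lambda) = u_j$.
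Thus $\sum_m \lambda^{-m} u_j^*(T_\C^m k^j_0) = 1$ for all $j$.
The real and imaginary parts of $k_0^j$ and of $u_j^*|_X$ give four admissible sequences.
Along a subsequence all four have limits, and one of these limits satisfies $\wh{c}(\lambda) \neq 0$.

\smallskip\noindent
\textbf{Step 4.} \textit{Construction of $\pi$ and $\bJ$.}

\smallskip
By compactness, there are $c^1,\ldots,c^k \in \cI$ whose transforms have no common zero.
The ideal $\cI$ contains the sequence with transform $\sum_i |\wh{c^i}|^2$, which is invertible by Wiener's lemma.
Hence $\delta_0 \in \cI$. By Step~1 and a passage to a subsequence, we get an admissible sequence with
\[
\sum_{j} \big\|[x_j^*,x_j] - \delta_0\big\|_1 + \sum_{i \neq j} \big\|[x_i^*,x_j]\big\|_1 < 1.
\]
Let $\pi x := (x_i^*(x))_i$, and let $U : \ell_1 \to X$ map the $j$th unit vector to $x_j$.
Then $\sum_m \|T^m U\| < \infty$, and the $A_m := \pi T^m U$ are operators on $\ell_1$ with $\sum_m \|A_m - \delta_0(m) I\| < 1$.
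So $(A_m)$ has a summable convolution inverse $(A'_m)$. The kernel $J_m := \sum_k T^{m-k} U A'_k$ defines $\bJ$.
\end{proof}


\section{Soft maps and trivial bundles}\label{SoftSection}

We shall use three classical results, all of which can be found in \cite{BP75}.
By the Dugundji theorem, a continuous map from a closed subset of a metrizable space into a convex subset of a Fr\'echet space
extends continuously to the whole space, with values in the same convex set.
By the Bartle-Graves theorem, a surjective operator between Banach spaces has a continuous right inverse.
By the Kadec theorem, every separable infinite-dimensional Banach space is homeomorphic to $\ell_2$.
The same is then true of its open unit ball, and $\ell_2^\N$ is also homeomorphic to $\ell_2$ \cite{BP75}.
The notion of softness below is due to Shchepin.

\begin{definition}
A continuous map $p : Z \to Y$ between metrizable spaces is {\em soft} if, for every metrizable space $A$,
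every closed (possibly empty) set $A_0 \subset A$ and every continuous map $g : A \to Y$,
each continuous lift $A_0 \to Z$ of $g|_{A_0}$ extends to a continuous lift of $g$.
We call $p$ a {\em trivial bundle} if it is the first component of a homeomorphism $Z \to Y \times \ell_2$.
\end{definition}

Soft maps have continuous sections, and compositions of soft maps are soft.
Moreover, if $p' : Z' \to Z$ has a continuous section and $p \circ p'$ is soft, then $p$ is soft.

\begin{lemma}\label{Soft}
Let $Y$ be metrizable, let $O$ be a convex subset of a Fr\'echet space, let $Z$ be open in $Y \times O$
and let $p : Z \to Y$ be the projection.
\begin{itemize}
\item [\rm (a)] If the fibers of $p$ are nonempty and convex, then $p$ is soft.
\item [\rm (b)] If $p$ is soft over a closed set $Y_0 \subset Y$ and over $Y \backslash Y_0$, then $p$ is soft.
\end{itemize}
Furthermore, if $Q : E \to F$ is a surjective operator between Banach spaces, then $Q : B_E \to Q(B_E)$ is soft.
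\end{lemma}

\begin{proof}
By the Dugundji theorem and the openness of $Z$, a lift on a closed set extends to a lift on a neighborhood of that set.
In case (a), we cover $A \backslash A_0$ by open subsets on which there are lifts with constant second coordinate,
and we glue all these lifts by a partition of unity.
In case (b), we extend the lift first to $A_1 := A_0 \cup g^{-1}(Y_0)$, then to a closed neighborhood $A_2$ of $A_1$,
and finally from $A_2 \backslash A_1$ to $A \backslash A_1$.
The last assertion follows from (a), since the Bartle-Graves theorem identifies $B_E$ with an open subset of
$Q(B_E) \times \Ker Q$ that has convex fibers.
\end{proof}

The next lemma is a parametric form of Toru\'nczyk's factor theorem \cite{Tor74}; compare \cite{TW89}.
We claim no novelty for it, and we include a proof along the lines of \cite{Tor74}.

\begin{lemma}\label{Factor}
If $p : Z \to Y$ is soft and $Z$ is a Polish space, then the map $(z,\xi) \in Z \times \ell_2 \mapsto p(z) \in Y$ is a trivial bundle.
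\end{lemma}

\begin{proof}
Embed $Z$ as a closed subset of $E := C[0,1]$. The graph of $p$ identifies $Z$ with a closed subset of $P := Y \times E$,
and softness gives a retraction $\varrho : P \to Z$ that preserves the first coordinate.
For $z = (y,v)$ and $z' = (y',v')$ in $P$ and $u \in E$, write $z + u := (y,v+u)$ and $z' - z := v' - v$.

The neighborhoods of the diagonal of a metrizable space form a uniformity.
So there are symmetric neighborhoods $U_0 = P \times P, U_1, U_2,\ldots$ of the diagonal such that
$U_{k+1} \circ U_{k+1} \circ U_{k+1} \subset U_k$ and such that $(z,z') \in U_{k+1}$ implies
\[
\|z' - z\| < 2^{-k}, \ \ \ (\varrho z,\varrho z') \in U_k \ \ \text{ and } \ \ (z,z + t(z'-z)) \in U_k \text{ for all } t \in [0,1].
\]
The metrization lemma \cite[Chapter~6]{Kel55} gives a continuous pseudometric $d \leq 1$ on $P$ with
$U_k \subset \{d < 2^{-k}\} \subset U_{k-1}$ for $k \geq 1$. Hence each of the numbers
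\[
\min\{1,\|z'-z\|\}, \ \ \ d(\varrho z,\varrho z'), \ \ \ d(z,z + t(z'-z)) \ \ (0 \leq t \leq 1)
\]
is at most $8\, d(z,z')$. Put $\Theta(z,0) := 0$ and
\[
\Theta(z,u) := \Big(\|u\| + \max_{0 \leq t \leq 1} d(z,z+tu)\Big) \frac{u}{\|u\|} \ \ \ \ (u \neq 0).
\]
The expression in parentheses is continuous, is at least $\|u\|$, and increases strictly from $0$ along each ray.
So $(z,u) \mapsto (z,\Theta(z,u))$ is a homeomorphism of $P \times E$. Also,
\[
d(z,z+u) \leq \|\Theta(z,u)\| \ \ \ \text{ and } \ \ \ \min\{1,\|\Theta(z,u)\|\} \leq 16\, d(z,z+u).
\]

Let $H$ be the separable Banach space of all sequences $(w_n)_{n \in \N}$ in $E$ with $2^n \|w_n\| \to 0$.
We match $(y,w) \in Y \times H$ with $(z,w') \in Z \times H$ if $p(z) = y$ and there are points
$z_0 = (y,0), z_1, z_2,\ldots$ of $\{y\} \times E$ such that
\[
w_n = \Theta(\varrho z_{n-1},z_n - \varrho z_{n-1}) \ \ \ \text{ and } \ \ \ w'_n = \Theta(z,z_n - z) \ \ \ \ (n \in \N).
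\]
Given $(y,w)$, the first equation determines the $z_n$, and $d(\varrho z_{n-1},\varrho z_n) \leq 8\|w_n\|$.
So $\varrho z_n$ and $z_n$ converge to a point $z \in Z$, which is the only possible choice for $z$, and
\[
\min\{1,\|w'_n\|\} \leq 16\, d(z,z_n) \leq 144 \sum_{j \geq n} \|w_j\|.
\]
Given $(z,w')$, the second equation determines the $z_n$, and
\[
\min\{1,\|w_n\|\} \leq 16\, d(\varrho z_{n-1},z_n) \leq 16\, (8\|w'_{n-1}\| + \|w'_n\|) \ \ \ \ (n \geq 2).
\]
Thus we have a bijection over $Y$. In both directions, each term of the output depends continuously on the input.
So does $z$, because $\varrho z_n \to z$ uniformly for bounded $w$.
By the last two estimates, the tails of the outputs are uniformly small in $H$ when the input ranges over a compact set.
Hence the bijection is a homeomorphism. Finally, $H$ is homeomorphic to $\ell_2$.
\end{proof}

Let $\cC := C(\{-1,1\}^\N)$, and let $\cC_N$ be the subspace of functions of the first $N$ coordinates.
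The union of the $\cC_N$ is dense in $\cC$, and $B_{\cC_N}$ is the cube $(-1,1)^{2^N}$ with the supremum distance.
By the uniqueness of the Cantor set, $\cC$ is isometric both to $\cC \oplus_\infty \cC$ and to the space of convergent sequences in $\cC$.

\begin{lemma}\label{Mu}
For $V \in \{\R,\cC,\ell_1\}$, there is a Lipschitz map $\mu_V$ from the closed ball $\ov{B}_\cC$ into the open ball $B_V$
whose restriction to $B_\cC$ is a trivial bundle over $B_V$. For $V = \R$ and $V = \cC$, it is $1$-Lipschitz.
\end{lemma}

\begin{proof}
For a convergent sequence $(x_j)_{j \in \N}$ in $\cC$, let $\Lambda((x_j)) := \sum_j (-2)^{-j} x_j$.
This defines an operator $\Lambda : \cC \to \cC$ of norm at most $1$.
It maps $\ov{B}_\cC$ into $B_\cC$, because a convergent scalar sequence cannot alternate between $1$ and $-1$.
Finitely supported sequences show that $\Lambda(B_\cC) = B_\cC$. So $\Lambda : B_\cC \to B_\cC$ is soft.

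For $V = \R$, we compose $\Lambda$ with a point evaluation.
For $V = \ell_1$, we compose it with three maps. The first is the operator $Q : \cC \to \ell_2$ that takes Rademacher coefficients,
which is surjective because $Q^*$ is bounded below by Khintchine's inequality.
The second is the radial bi-Lipschitz homeomorphism of $Q(B_\cC)$ onto $B_{\ell_2}$.
The third is the Mazur map $(x_j) \mapsto (x_j|x_j|)$, a Lipschitz homeomorphism of $B_{\ell_2}$ onto $B_{\ell_1}$.

In each case we get a Lipschitz map $\ov{B}_\cC \to B_V$ that is soft on $B_\cC$.
We let $\mu_V$ be this map applied to the first component in $\cC = \cC \oplus_\infty \cC$, and we use Lemma~\ref{Factor}.
\end{proof}

\begin{lemma}\label{Radial}
Let $W$ be a metric space and let $\psi : W \times \ell_1 \to \R$ and $c : W \to \ell_1$ be Lipschitz.
Suppose that each $\psi(w,\cdot)$ is convex, that $\sup_w \psi(w,c(w)) < 0$, and that the sets $\{\psi(w,\cdot) < 0\}$
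lie in a fixed ball. Then there is a Lipschitz map $\cR : W \times B_{\ell_1} \to \ell_1$ such that
$(w,u) \mapsto (w,\cR(w,u))$ is a homeomorphism of $W \times B_{\ell_1}$ onto $\{\psi < 0\}$.
\end{lemma}

\begin{proof}
Say $\psi(w,c(w)) \leq -\beta < 0$. For $\|u\| = 1$, let $l(w,u)$ be the positive zero of $t \mapsto \psi(w,c(w) + tu)$.
It lies between two positive constants. If $l' := l(w',u') \geq l := l(w,u)$, then convexity gives
\[
\beta\, \frac{l' - l}{l} \leq \psi(w,c(w) + l'u) - \psi(w',c(w') + l'u').
\]
Hence $l$ is Lipschitz. Put $\cR(w,u) := c(w) + l(w,u/\|u\|)\, u$ and $\cR(w,0) := c(w)$.
\end{proof}


\section{A contracting code}\label{CodeSection}

No dynamics is involved in this section. Let
\[
\Omega := B_\cC \times (-1,1)^\N \ \ \ \text{ and } \ \ \ \ov{\Omega} := \ov{B}_\cC \times [-1,1]^\N,
\]
with the product topology. Put $|v|_* := |v|$ for $v \in \R$ and $|v|_* := \|v\|/6$ for $v \in \cC$.
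For a family of elements of $\R$ and $\cC$, we let $|\cdot|_*$ be the supremum of these values over the family.

\begin{proposition}\label{Code}
Let $V \in \{\R,\cC\}$. There are a constant $C_0$ and continuous maps
$\sfa : c_0 \times \ov{\Omega} \to \ell_1$ and $\sfb : c_0 \times \ov{\Omega} \to B_V$ with the following properties:
\begin{itemize}
\item [\rm (C1)] $\|\sfa(e,\omega)\|_1 \leq C_0$ and
  $\|\sfa(e,\omega) - \sfa(\wt{e},\wt{\omega})\|_1 \leq C_0 (\|e - \wt{e}\| + |\omega - \wt{\omega}|_*)$.
\item [\rm (C2)] $|\sfb(e,\omega) - \sfb(\wt{e},\wt{\omega})|_* \leq C_0 \|e - \wt{e}\| + \frac{3}{4} |\omega - \wt{\omega}|_*$.
\item [\rm (C3)] The map $(e,\omega) \in c_0 \times \Omega \mapsto (e - \sfa(e,\omega),\sfb(e,\omega)) \in c_0 \times B_V$
  is a trivial bundle.
\end{itemize}
\end{proposition}

One should think of $b \in B_V$ as a message, which is written on a given $e' \in c_0$ by adding a vector $a \in \ell_1$.
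Both $e'$ and $b$ are recovered from $e = e' + a$ and a remainder $\omega$.
By (C2), the dependence of $b$ on the remainder is contracting.
The message will be carried by a {\em flag}, that is, a coordinate of size about $10$ beyond which $e$ is small.
For $V = \R$, the sign of the flag gives the sign of $b$.
For $V = \cC$, its position $N$ selects a subspace $\cC_N$ that passes near $b$.

\begin{proof}
Put $\delta := 1/24$. The positive and negative parts of a real number $x$ are $x^+$ and $x^-$.

\smallskip\noindent
\textbf{Step 1.} \textit{Flags.}

\smallskip
For $N \in \N$, $e \in c_0$ and $a \in \ell_1$, define
\begin{align*}
\gamma_N(e) &:= 2 - \max\Big\{1,\ |e_N - 10|,\ \dist(e_{N+1},[0,10]),\ \sup_{j \geq N+2} |e_j|\Big\},\\
p_N(e,a) &:= \max\Big\{|e_N - a_N| - 4,\ |e_{N+1} - a_{N+1}| - 4,\ \sum_{j \geq N+2} |a_j| - 1\Big\},
\end{align*}
and $\ov{\gamma}_N(e) := \max\{\gamma_N(e),\gamma_N(-e)\}$. The function $\gamma_N$ is concave and $1$-Lipschitz, and $p_N$ is convex.
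If $\gamma_N(e) > -1$, then $e_N > 7$, $e_{N+1} > -3$ and $|e_j| < 3$ for $j \geq N+2$. So, for signs $\epsilon,\epsilon' \in \{-1,1\}$,
\begin{equation}\label{Excl}
\gamma_N(\epsilon e) > -1 \ \text{ and } \ \gamma_{N'}(\epsilon' e) > -1 \ \ \Longrightarrow \ \
\epsilon = \epsilon' \ \text{ and } \ |N - N'| \leq 1.
\end{equation}
For $e' \in c_0$ and $0 \leq \theta < 1$, consider the convex sets
\[
A_N(e',\theta) := \{a \in \ell_1 : \|a\|_1 < 100,\ \gamma_N(e'+a) > \theta,\ p_N(e'+a,a) < 0\}.
\]
For large $N$, this set contains $10$ times the $N$th unit vector. We claim that
\begin{equation}\label{Chain}
A_N(e',\theta) \neq \emptyset \ \ \Longrightarrow \ \ A_N(e',\theta) \cap A_{N+1}(e',\theta) \neq \emptyset.
\end{equation}
Indeed, if $a \in A_N(e',\theta)$, then $|e'_N| < 4$, $|e'_{N+1}| < 4$ and $|e'_{N+2}| < 2 + 1$.
Put $a'_j := 0$ for $j < N$, $a'_j := 10 - e'_j$ for $j \in \{N,N+1\}$, and $a'_j := a_j$ for $j \geq N+2$.
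Then $\|a'\|_1 < 29$, both $p_N$ and $p_{N+1}$ are negative at $(e'+a',a')$, and both $\gamma_N(e'+a')$ and $\gamma_{N+1}(e'+a')$
are at least $\gamma_N(e'+a)$.

\smallskip\noindent
\textbf{Step 2.} \textit{A family of convex sets.}

\smallskip
For $t = (t_0,t_1) \in [0,1]^2$, write $t_N := t_{N \bmod 2}$ and
\[
\psi(e,t,a) := \max\Big\{\|a\|_1 - 100,\ \sup_{N} \big[p_N(e,a) - 3000\big(\ov{\gamma}_N(e)^- + (\delta - t_N)^+\big)\big]\Big\}.
\]
This function is Lipschitz, and it is convex in $a$. If $\|a\|_1 \leq 100$, then $p_N(e,a) \leq 112 + \ov{\gamma}_N(e)^-$.
In that case the $N$th bracket is at most $-1$ whenever $\ov{\gamma}_N(e) \leq -1/2$ or $t_N = 0$.
Together with (\ref{Excl}), this gives the following fact.
\begin{itemize}
\item [$(*)$] \textit{If $\|a\|_1 < 100$, then $\{t \in (0,1)^2 : \psi(e,t,a) < 0\}$ is a product of two nonempty intervals
  with left endpoint $0$. If, moreover, $\gamma_N(e) > 0$, then the interval for $t_N$ is $(0,1)$ when $p_N(e,a) < 0$,
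  and it is contained in $(0,\delta)$ otherwise.}
\end{itemize}

Define $c(e) \in \ell_1$ by
\[
c(e)_j := \min\big\{1,(2 + 2\max\{\ov{\gamma}_{j-1}(e),\ov{\gamma}_j(e)\})^+\big\} \cdot \sgn(e_j) \min\{10,(|e_j| - 3)^+\},
\]
where $\ov{\gamma}_0 := -\infty$. The coordinates are uniformly Lipschitz, and at most three of them are nonzero by (\ref{Excl}).
So $c : c_0 \to \ell_1$ is Lipschitz and $\|c(e)\|_1 \leq 30$.
If $\ov{\gamma}_N(e) \geq -1/2$, then $|e_j - c(e)_j| \leq 3$ for $j \in \{N,N+1\}$ and $c(e)_j = 0$ for $j \geq N+2$.
Hence $\psi(e,t,c(e)) \leq -1$ for all $(e,t)$. Let $\cR$ be given by Lemma~\ref{Radial}, with $W = c_0 \times [0,1]^2$.

\smallskip\noindent
\textbf{Step 3.} \textit{Definition of $\sfa$ and $\sfb$.}

\smallskip
Let $\omega \in \ov{\Omega}$. Split its first component as $(\zeta_1,\zeta_2) \in \cC \oplus_\infty \cC$, and put
\[
\alpha := \mu_{\ell_1}(\zeta_1) \ \ \ \text{ and } \ \ \ \beta := \mu_V(\zeta_2).
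\]
Apply $x \mapsto (1+x)/2$ to the first two scalar components of $\omega$ to get $t \in [0,1]^2$.
Group the other scalar components into blocks of lengths $2^N$ to get $s = (s_N) \in \prod_N \ov{B}_{\cC_N}$. Let
\[
v_N(e,t) := (\min\{t_N - \delta,\gamma_N(e)\})^+ \ \ \ \text{ and } \ \ \ \ov{v}_N(e,t) := \max_{j \geq N} v_j(e,t).
\]
By (\ref{Excl}), at most two of the $v_N$ are nonzero, and their indices are consecutive. Put
\[
R(e,t,s) := \begin{cases}
\ov{v}_1(e,t) - \ov{v}_1(-e,t) & \text{if } V = \R,\\
\sum_N \big(\ov{v}_N(e,t) - \ov{v}_{N+1}(e,t)\big)\, s_N & \text{if } V = \cC,
\end{cases}
\]
and define
\[
\sfa(e,\omega) := \cR((e,t),\alpha) \ \ \ \text{ and } \ \ \ \sfb(e,\omega) := \delta \beta + R(e,t,s).
\]
Since $\|R\| \leq 1 - \delta$ and $\|\beta\| < 1$, the map $\sfb$ takes values in $B_V$.
The $N$th term of the sum vanishes unless $\gamma_N(e) > 0$, so at most two terms are present for each $e$.
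Hence $R$ is Lipschitz in $(e,t)$, uniformly in $s$, and for fixed $e$ it depends on finitely many coordinates of $s$.
So $\sfa$ and $\sfb$ are continuous. Property (C1) is clear.

To prove (C2), we may now fix $e$. If $|\omega - \wt{\omega}|_* = D$, then $\delta\beta$, $t$ and $s$ change by at most
$D/4$, $D/2$ and $D$, respectively. For $V = \R$, one of the two terms of $R$ vanishes for all $t$ by (\ref{Excl}),
so $\sfb$ changes by at most $D/4 + D/2$. For $V = \cC$, the two coefficients in $R$ change by at most $D$ each,
so $R$ changes by at most $3D$. Then $\sfb$ changes by at most $(D/4 + 3D)/6 \leq 3D/4$ with respect to $|\cdot|_*$.

\smallskip\noindent
\textbf{Step 4.} \textit{Reduction of {\rm (C3)} to softness, and the case of small $b$.}

\smallskip
Let $Z$ be the open set of all
\[
(e',b,a,t,s) \in c_0 \times B_V \times \ell_1 \times (0,1)^2 \times \prod_N B_{\cC_N}
\]
such that, with $e := e' + a$,
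\begin{equation}\label{DefZ}
\psi(e,t,a) < 0 \ \ \ \text{ and } \ \ \ \|b - R(e,t,s)\| < \delta.
\end{equation}
By Lemmas~\ref{Mu} and~\ref{Radial}, there is a homeomorphism of $c_0 \times \Omega$ onto $Z \times \ell_2$
that turns the map in (C3) into the projection to $(e',b)$.
By Lemma~\ref{Factor}, it suffices to show that $Z \to c_0 \times B_V$ is soft. Put
\[
\theta := \|b\| - \delta < 1 - \delta.
\]
By Lemma~\ref{Soft}(b), we may work separately over $\{\theta < 0\}$ and over $\{\theta \geq 0\}$.
We shall forget the variables one at a time. Each such map projects an open set onto an open set,
so it is soft as soon as its fibers are convex. The fibers in $s$ are always convex, because $R$ is affine in $s$.

Suppose that $\theta < 0$, and fix $e'$, $b$ and $a$ with $\|a\|_1 < 100$.
For $V = \cC$, the second condition in (\ref{DefZ}) holds with $s = 0$ for every $t$.
For $V = \R$, the function $R$ does not change sign as $t$ varies, and the condition amounts to a positive upper bound on $|R|$.
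In both cases, $(*)$ shows that the possible $t$ form a nonempty product of intervals.
Hence the possible $a$ form a ball, and the projection is soft over $\{\theta < 0\}$.

\smallskip\noindent
\textbf{Step 5.} \textit{The second condition in {\rm (\ref{DefZ})} when $\theta \geq 0$.}

\smallskip
For $V = \R$, the set $\{\theta \geq 0\}$ is the disjoint union of the closed sets $\{b \geq \delta\}$ and $\{b \leq -\delta\}$.
Since $Z$ is invariant under $(e',b,a) \mapsto (-e',-b,-a)$, we may restrict ourselves to $b \geq \delta$.
For both choices of $V$, (\ref{DefZ}) then forces $v_N := v_N(e,t) > \theta$ for some $N$.

Suppose, conversely, that $v_N > \theta$. For $V = \R$, the inequality $|b - R| < \delta$ is then equivalent to
\begin{equation}\label{Upper}
v_j < b + \delta \ \ \text{ for all } j.
\end{equation}
For $V = \cC$, let $J \in \N$ be minimal with $\dist(b,\cC_J) < \delta$.
We claim that there is $\theta' \in [0,\theta]$, depending only on $b$, such that $\|b - R\| < \delta$ for some $s$ if and only if
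\begin{equation}\label{Lower}
N \geq J, \ \ \ \text{ or } \ \ \ N = J-1 \ \text{ and } \ v_J > \theta'.
\end{equation}

Note first that if $\|u - b\| < \delta$ and $v > \theta$, then the pointwise truncation of $u$ to $[-v,v]$
is still at distance less than $\delta$ from $b$. The closure of the range of $R(e,t,\cdot)$ is
\[
F := \sum_j (\ov{v}_j - \ov{v}_{j+1}) \ov{B}_{\cC_j}.
\]
If $N \geq J$, then $F \supset v_N \ov{B}_{\cC_J}$, which meets $b + \delta B_\cC$ by truncation.
If $N \leq J-2$, or if $N = J-1$ and $v_J = 0$, then $F \subset \cC_{J-1}$, which does not meet $b + \delta B_\cC$.
If $N = J-1$ and $v_J > 0$, put $v := \max\{v_{J-1},v_J\} > \theta$. Then
\[
F = (v - v_J) \ov{B}_{\cC_{J-1}} + v_J \ov{B}_{\cC_J} = \{u \in \cC_J : \|u\| \leq v,\ \dist(u,\cC_{J-1}) \leq v_J\},
\]
where the inclusion $\supset$ is obtained by truncating at height $v - v_J$ a point of $\cC_{J-1}$ nearest to $u$.
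Truncation does not increase the distance to $\cC_{J-1}$. So $F$ meets $b + \delta B_\cC$ if and only if $v_J$ belongs to
\[
\{x \geq 0 : \dist(u,\cC_{J-1}) \leq x \text{ for some } u \in \cC_J \text{ with } \|u - b\| < \delta\}.
\]
This half-line contains $(\theta,\infty)$ and does not contain $0$.
It has no least element, since $u$ can be moved slightly towards $\cC_{J-1}$.
So it equals $(\theta',\infty)$ for some $\theta' \in [0,\theta]$, and the claim follows.

\smallskip\noindent
\textbf{Step 6.} \textit{Softness when $\theta \geq 0$.}

\smallskip
Let $Z_+$ be the part of $Z$ considered in Step~5. For $\nu \in [1,\infty)$, put $[\nu] := \{N \in \N : |N - \nu| \leq 2/3\}$, and let
\[
Z' := \{(z,\nu) \in Z_+ \times [1,\infty) : v_N > \theta \text{ for all } N \in [\nu]\}.
\]
This set is open. Its fibers over $Z_+$ are nonempty intervals, because $\{N : v_N > \theta\}$ consists of one integer
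or of two consecutive integers. So $Z' \to Z_+$ has a continuous section, and it is enough to prove that the projection of $Z'$
to $(e',b)$ is soft. We forget $s$, $t$, $a$ and $\nu$, in this order.

Fix $(e',b,\nu,a)$. The conditions on $t$ are $\psi < 0$, $v_N > \theta$ for $N \in [\nu]$, and (\ref{Upper}) or (\ref{Lower}).
Each of them restricts $t_0$ and $t_1$ separately to intervals, so the fibers in $t$ are convex.

Now fix $(e',b,\nu)$. By $(*)$, the inequalities $\psi < 0$ and $v_N > \theta$ force $a \in A_N(e',\theta)$.
Conversely, for such $a$, the condition $\psi < 0$ puts no restriction on $t_N$,
and $v_N$ can be made slightly larger than $\theta$. The same holds for $J$ and $\theta'$.
A coordinate of $t$ that has no lower bound can be taken close to $0$. Therefore the set of possible $a$ is
\[
\bigcap_{N \in [\nu]} A_N(e',\theta),
\]
with two exceptions when $V = \cC$: it must be intersected with $A_J(e',\theta')$ if $\min [\nu] = J-1$,
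and it is empty if $\min [\nu] < J-1$. So the fibers in $a$ are convex.

Finally, fix $(e',b)$. Every large integer is a possible value of $\nu$.
Suppose that $\nu$ is possible and let $N := \min [\nu]$.
By (\ref{Chain}) and the inclusion $A_J(e',\theta) \subset A_J(e',\theta')$, every $\nu' \geq N$ is possible.
If $\nu \leq \nu' < N$, then $[\nu'] = [\nu]$, so $\nu'$ is possible as well.
Thus the possible $\nu$ form a nonempty half-line, and the proof is complete.
\end{proof}


\section{A shift model and structural stability}\label{MainSection}

For $\eta > 0$, let
\[
P_\eta := \{y \in X^\Z : \|y_{m+1} - Ty_m\| < \eta \text{ for all } m \in \Z\}.
\]
The aim of this section is the following theorem, in which the model space does not depend on the perturbation.

\begin{theorem}\label{Model}
Let $X$ be a separable Banach space and let $T \in GL(X)$ have the shadowing property and infinite multiplicity.
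There are $\eps > 0$ and $K > 0$ such that, whenever $\eta > 0$, $\|f\|_\infty \leq \eta/4$ and $\Lip(f) \leq \eps$,
there is a homeomorphism $\Gamma_f : P_\eta \times \ell_2^\Z \to X$ with
\[
\Gamma_f \circ \sigma = (T+f) \circ \Gamma_f \ \ \ \text{ and } \ \ \ \|\Gamma_f(y,\xi) - y_0\| \leq K\eta \ \text{ for all } (y,\xi).
\]
\end{theorem}

Fix $q$ and $\bG$ as in Lemma~\ref{Green}, and $\pi$ and $\bJ$ as in Proposition~\ref{Marks}.
For a number $r \in (0,1/2)$ to be chosen and $n \geq 0$, put
\[
\eta_n := r^n \eta, \ \ \ \ \rho_n := \eta_n/r, \ \ \ \ f_0 := 0, \ \ \ \ f_n := f \ \ (n \geq 1),
\]
and
\[
Q_n := \{y \in X^\Z : \|(Ly)_m - f_n(y_m)\| < \eta_n \text{ for all } m \in \Z\}.
\]
Thus $Q_0 = P_\eta$. Let $\ov{Q}_n$ be defined with non-strict inequalities.
Put $\Sigma := B_\cC \times \Omega$ and $\ov{\Sigma} := \ov{B}_\cC \times \ov{\Omega}$.
When two sets of data are compared, $\Delta y$ denotes the supremum distance between the two values of a variable $y$.
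For the variables $b$, $\zeta$ and $\omega$, this distance is measured with $|\cdot|_*$.

The next proposition describes the passage from one scale to the preceding one.

\begin{proposition}\label{OneStep}
There are $r \in (0,1/2)$, $\eps > 0$ and $M > 0$ with the following property.
If $\|f\|_\infty \leq \eta/4$, $\Lip(f) \leq \eps$, $n \geq 0$ and $V \in \{\R,\cC\}$, then there is an equivariant map
\[
\cD : (y^+,\zeta,\omega) \in \ov{Q}_{n+1} \times \ov{\Sigma}^{\,\Z} \mapsto (y,b) \in Q_n \times B_V^\Z
\]
such that:
\begin{itemize}
\item [\rm (D1)] $\|y - y^+\|_\infty \leq M \rho_n$.
\item [\rm (D2)] $\displaystyle \max\Big\{\frac{\Delta y}{M\rho_n},\Delta b\Big\}
  \leq \frac{7}{8} \max\Big\{\frac{\Delta y^+}{M\rho_{n+1}},\Delta\zeta,\Delta\omega\Big\}$.
\item [\rm (D3)] There is a map $\Xi$ such that
  $(\cD,\Xi) : Q_{n+1} \times \Sigma^\Z \to Q_n \times B_V^\Z \times \ell_2^\Z$ is an equivariant homeomorphism.
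\end{itemize}
\end{proposition}

\begin{proof}
We always assume that $r$ is small and that $\eps \leq r^2$.
The letter $C$ denotes constants that do not depend on $r$, $\eps$, $\eta$, $n$ or $f$.
Let $\sfa$ and $\sfb$ be given by Proposition~\ref{Code}.
Lemma~\ref{Radial}, with centers $0$ and $c$ respectively, gives parametrizations $\cR_1(z,\cdot)$ and $\cR_2((c,z),\cdot)$
by $B_{\ell_1}$ of the sets
\begin{align*}
&\{d \in \ell_1 : \|d\| < 4,\ \|z - qd\| < 1\} && (\|z\| \leq 1/2),\\
&\{d \in \ell_1 : \|d\| < 4,\ \|q(d-c) - z\| < r\} && (\|c\| \leq 3,\ \|z\| \leq r/2).
\end{align*}
Only the Lipschitz constant of $\cR_2$ depends on $r$.

\smallskip\noindent
\textbf{Step 1.} \textit{Definition of $\cD$.}

\smallskip
Given $(y^+,\zeta,\omega)$ and $d \in \ell_1^\Z$ with $\|d\|_\infty \leq 4$, put
\begin{equation}\label{Vars}
x := y^+ - \eta_n \bG d, \ \ \ \ e := \frac{\pi x}{\rho_n}, \ \ \ \ y := x - \rho_n \bJ \sfa(e,\omega), \ \ \ \ b := \sfb(e,\omega),
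\end{equation}
and $z := (Ly^+ - f_n(y))/\eta_n$. Since $L\bG = q$ and $L\bJ = 0$,
\begin{equation}\label{Defect}
Ly - f_n(y) = \eta_n (z - qd).
\end{equation}
We have $\|y - y^+\|_\infty \leq C\rho_n$. Treating the cases $n = 0$ and $n \geq 1$ separately, we get
\[
\|z\|_\infty \leq r + \frac{\|f(y^+) - f_n(y)\|_\infty}{\eta_n} \leq r + \max\Big\{\frac{1}{4},\frac{C\eps}{r}\Big\} \leq \frac{1}{2}.
\]
By (C1),
\begin{equation}\label{Diff1}
\Delta x \leq \Delta y^+ + C\eta_n \Delta d \ \ \ \text{ and } \ \ \ \Delta y \leq C(\Delta x + \rho_n \Delta\omega),
\end{equation}
and so
\begin{equation}\label{Diff2}
\Delta z \leq \frac{C \Delta y^+ + \eps \Delta y}{\eta_n} \leq C\Big(\frac{\Delta y^+}{\eta_n} + \eps \Delta d + \Delta\omega\Big).
\end{equation}
Hence, for each $u \in B_{\ell_1}^\Z$, the map $d \mapsto \cR_1(z,u)$ is a $\frac{1}{2}$-contraction of $\{\|d\|_\infty \leq 4\}$.
Take $u := \mu_{\ell_1}(\zeta)$, let $d$ be the fixed point, and define $\cD(y^+,\zeta,\omega) := (y,b)$ by (\ref{Vars}).
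Then $y \in Q_n$ by (\ref{Defect}), and $\cD$ is equivariant by Remark~\ref{Picard}.

\smallskip\noindent
\textbf{Step 2.} \textit{Proof of {\rm (D1)} and {\rm (D2)}.}

\smallskip
Write $D_0 := \max\{\Delta\zeta,\Delta\omega\}$. By (\ref{Diff2}), the fixed points satisfy $\Delta d \leq C(\Delta y^+/\eta_n + D_0)$.
So $\Delta x \leq C(\Delta y^+ + \eta_n D_0)$. By (\ref{Diff1}) and (C2), there is a constant $C_1$, independent of $r$ and $\eps$,
such that $\|y - y^+\|_\infty \leq C_1 \rho_n$,
\[
\Delta y \leq C_1(\Delta y^+ + \rho_n D_0) \ \ \ \text{ and } \ \ \
\Delta b \leq C_1\Big(\frac{\Delta y^+}{\rho_n} + rD_0\Big) + \frac{3}{4} D_0.
\]
Let $M := 2C_1$, so that (D1) holds. If $D$ is the maximum on the right-hand side of (D2), then
\[
\frac{\Delta y}{M\rho_n} \leq \Big(C_1 r + \frac{1}{2}\Big) D \ \ \ \text{ and } \ \ \
\Delta b \leq \Big(C_1 (M+1) r + \frac{3}{4}\Big) D.
\]
We now fix $r$ so small that (D2) holds.

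\smallskip\noindent
\textbf{Step 3.} \textit{Proof of {\rm (D3)}.}

\smallskip
We make five changes of variables in $Q_{n+1} \times \Sigma^\Z$. Each of them is an equivariant homeomorphism.

First, by Lemma~\ref{Mu}, we replace $\zeta$ by $(u,\xi) \in B_{\ell_1}^\Z \times \ell_2^\Z$.

Second, we replace $u$ by the fixed point $d$.
By (\ref{Defect}), for given $(y^+,\omega)$, the sequences $d$ that occur are exactly those with $\|d_m\| < 4$ for all $m$ and $y \in Q_n$.
The inverse map computes $z$ from $d$ and inverts $\cR_1(z,\cdot)$ coordinatewise.

Third, we replace $y^+$ by $x$. Note that $y$ and $b$ depend only on $(x,\omega)$.
The variables are now $(x,\omega,d,\xi)$, subject to $y \in Q_n$ and
\begin{equation}\label{Forward}
\|d_m\| < 4 \text{ for all } m, \ \ \ \ \ x + \eta_n \bG d \in Q_{n+1}.
\end{equation}

Fourth, we parametrize the solutions $d$ of (\ref{Forward}). Since $Lx = Ly$, the condition $y \in Q_n$ implies
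\[
\|Lx - f(x)\|_\infty \leq \eta_n + \|f_n(y) - f(x)\|_\infty \leq 2\eta_n.
\]
The soft map $q : 3B_{\ell_1} \to 3B_X$ has a continuous section.
Applying it coordinatewise, we get an equivariant function $c$ of $x$ with $\|c\|_\infty \leq 3$ and $\eta_n qc = f(x) - Lx$.
With $y^+ = x + \eta_n \bG d$ and $z' := (f(y^+) - f(x))/\eta_n$, we have
\[
Ly^+ - f(y^+) = \eta_n \big(q(d - c) - z'\big).
\]
For fixed $x$ and $\|d\|_\infty \leq 4$, we also have $\|z'\|_\infty \leq C\eps$ and $\Delta z' \leq C\eps \Delta d$.
We now fix $\eps$ so small that $\|z'\|_\infty \leq r/2$ and that $d \mapsto \cR_2((c,z'),u')$ is a $\frac{1}{2}$-contraction
for every $u' \in B_{\ell_1}^\Z$. As in the second change of variables, its fixed point gives a bijection from $B_{\ell_1}^\Z$
onto the set of solutions of (\ref{Forward}). So we may replace $d$ by a free variable $u' \in B_{\ell_1}^\Z$.

Fifth, since $\pi \bJ a = a$, the pairs $(x,\omega)$ with $y \in Q_n$ correspond to the triples
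\[
(y,e,\omega) \in Q_n \times c_0^\Z \times \Omega^\Z \ \ \ \text{ with } \ \ \ e - \sfa(e,\omega) = \frac{\pi y}{\rho_n}.
\]
The inverse correspondence is $x = y + \rho_n \bJ \sfa(e,\omega)$.
By (C3), applied in each coordinate, these triples correspond to arbitrary triples
$(y,b,\xi') \in Q_n \times B_V^\Z \times \ell_2^\Z$.

We take $\Xi := (\xi,u',\xi')$, where $\ell_2 \times B_{\ell_1} \times \ell_2$ is identified with $\ell_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Model}]
Let $r$, $\eps$ and $M$ be given by Proposition~\ref{OneStep}. We may assume that $\eps \|T^{-1}\| < 1$,
so that $T+f$ is a homeomorphism. Then $x \mapsto x_0$ is a conjugacy from the shift on
\[
\cO := \{x \in X^\Z : Lx = f(x)\}
\]
to $T+f$.

For $k \geq 0$, let $V_k := \cC$ if $k$ has the form $2^n$ or $3 \cdot 2^n$ with $n \geq 0$, and let $V_k := \R$ otherwise.
Given sequences $b^k \in \ov{B}_{V_k}^{\,\Z}$ ($k \geq 0$), form the blocks
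\[
b[n] := (b^{2^n},\, b^{3 \cdot 2^n},\, b^{5 \cdot 2^n},\ldots) \in \ov{\Sigma}^{\,\Z} \ \ \ \ (n \geq 0).
\]
Each $b^k$ with $k \geq 1$ occurs in exactly one block $b[n]$, and this $n$ is smaller than $k$.
Let $\cD_n$ and $\Xi_n$ be the maps of Proposition~\ref{OneStep} for $n$ and $V = V_n$.
Let $\cT$ be the set of all $(y^n,b^n)_{n \geq 0} \in \prod_n (\ov{Q}_n \times \ov{B}_{V_n}^{\,\Z})$ such that
\begin{equation}\label{Thread}
(y^n,b^n) = \cD_n(y^{n+1},b[n]) \ \ \text{ for all } n \geq 0.
\end{equation}
These equations force $y^n \in Q_n$ and $b^n \in B_{V_n}^\Z$ for all $n$, and hence $b[n] \in \Sigma^\Z$.
We shall solve (\ref{Thread}) in two ways.

\smallskip\noindent
\textbf{Step 1.} \textit{There is an equivariant homeomorphism $\cT \to P_\eta \times \ell_2^\Z$ with first component $y^0$.}

\smallskip
Map an element of $\cT$ to $(y^0,b^0,\xi^0,\xi^1,\ldots)$, where $\xi^n := \Xi_n(y^{n+1},b[n])$.
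Conversely, let $y^0 \in P_\eta$, $b^0 \in (-1,1)^\Z$ and $\xi^n \in \ell_2^\Z$ be arbitrary.
Suppose that $y^n$ and $b[0],\ldots,b[n-1]$ have been determined. Then $b^n$ is known,
and by (D3) the triple $(y^n,b^n,\xi^n)$ determines $(y^{n+1},b[n])$ uniquely and continuously.
Since the blocks are disjoint, this recursion defines the inverse map.
It remains to identify $(-1,1) \times \ell_2 \times \ell_2 \times \cdots$ with $\ell_2$.

\smallskip\noindent
\textbf{Step 2.} \textit{The map $(y^n,b^n)_n \mapsto x := \lim_n y^n$ is an equivariant homeomorphism $\cT \to \cO$.}

\smallskip
By (D1), the limit exists and
\begin{equation}\label{Near}
\|y^n - x\|_\infty \leq 2M\rho_n \ \ \text{ for all } n \geq 0.
\end{equation}
So the map is equivariant, and $x \in \cO$ because $\eta_n \to 0$.

Fix $x \in \cO$. Let $E_x$ be the set of all elements of $\prod_n (\ov{Q}_n \times \ov{B}_{V_n}^{\,\Z})$ that satisfy (\ref{Near}),
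with the metric
\[
\sup_{n \geq 0}\, \max\Big\{\frac{\Delta y^n}{M\rho_n},\Delta b^n\Big\}.
\]
This space is complete, has diameter at most $4$, and contains the point with $y^n = x$ and $b^n = 0$ for all $n$.
By (D1) and the inequality $r < 1/2$, the map
\[
(y^n,b^n)_n \mapsto \big(\cD_n(y^{n+1},b[n])\big)_n
\]
sends $E_x$ into itself. By (D2), it is a $\frac{7}{8}$-contraction.
Its fixed point is the unique element of $\cT$ with limit $x$.
The iterates of the point just mentioned are equivariant functions of $x$, so the fixed point is equivariant by Remark~\ref{Picard}.

\smallskip
Let $\Gamma_f$ be the composition $P_\eta \times \ell_2^\Z \to \cT \to \cO \to X$.
By (\ref{Near}) with $n = 0$, the required estimate holds with $K := 2M/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We may assume that $f \neq 0$. If $T$ has infinite multiplicity, apply Theorem~\ref{Model} with $\eta := 4\|f\|_\infty$
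both to $f$ and to the zero map. Then $h := \Gamma_0 \circ \Gamma_f^{-1}$ is a conjugacy and $\|h - I\|_\infty \leq 8K\|f\|_\infty$.

If $T$ has finite multiplicity, the result is contained in \cite{MNST26}, and the argument is short.
Let $\bA$ be as in Lemma~\ref{Green}(d), let $K := \sum_m \|A_m\|$, and take $\eps$ with $\eps K < 1$ and $\eps \|T^{-1}\| < 1$.
The map $\Psi(y) := y - \bA f(y)$ is an equivariant homeomorphism of $X^\Z$,
by the contraction principle and Remark~\ref{Picard}.
Since $L\Psi(y) = Ly - f(y)$, it maps the orbits of $T+f$ onto the orbits of $T$.
Taking the coordinate $m = 0$, we get $h$.
\end{proof}


\section{Consequences and an example}\label{AppSection}

We can now describe all strongly structurally stable operators on a separable space.

\begin{corollary}\label{Char}
For an invertible operator $T$ on a separable complex Banach space $X$, the following assertions are equivalent:
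\begin{itemize}
\item [\rm (i)] $T$ is strongly structurally stable;
\item [\rm (ii)] $T$ has the shadowing property;
\item [\rm (iii)] $T$ is topologically stable;
\item [\rm (iv)] $\lambda I - T$ is surjective for every $\lambda \in \T$.
\end{itemize}
In particular, the strongly structurally stable operators form an open subset of $GL(X)$.
\end{corollary}

\begin{proof}
Theorem~\ref{Main} gives (ii) $\Rightarrow$ (i).
The implications (i) $\Rightarrow$ (ii), (ii) $\Leftrightarrow$ (iii) and (ii) $\Leftrightarrow$ (iv) are the results of
\cite{MNST26}, \cite{BCDFP25,DP2} and \cite{DP1} quoted in the Introduction. Condition (iv) is open.
\end{proof}

For separable spaces, the next result replaces the generalized hyperbolicity assumed in \cite[Theorem~3]{BM20} by shadowing.

\begin{corollary}\label{GHT}
Let $X$ be a separable Banach space and let $F$ be an $X$-valued $C^1$ map defined near a fixed point $p \in X$.
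If $T := DF(p)$ is invertible and has the shadowing property, then there is a homeomorphism $h : X \to X$ such that
$h(p) = 0$ and $h \circ F = T \circ h$ near $p$.
\end{corollary}

\begin{proof}
We may assume that $p = 0$. Let $f$ be the composition of the radial retraction onto a small closed ball around $0$ with $F - T$.
Then $f$ is bounded, $\Lip(f)$ is small and $T + f = F$ near $0$.
If $h$ is given by Theorem~\ref{Main}, then $h(0)$ is fixed by $T$, so $h - h(0)$ is as required.
\end{proof}

For $1 < p < \infty$ with $p \neq 2$, the space $\ell_p$ supports an invertible operator that has the shadowing property
and is not generalized hyperbolic \cite{MNST26}. So Theorem~\ref{Main} answers (Q2).

\begin{corollary}\label{NotGH}
For every $1 < p < \infty$ with $p \neq 2$, there is a strongly structurally stable operator on $\ell_p$
that is not generalized hyperbolic.
\end{corollary}

The conjugacies constructed in \cite{BM20,MNST26} are uniformly continuous and have uniformly continuous inverses.
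The following example shows that Theorem~\ref{Main} cannot be strengthened in this way.
It also gives a direct answer to (Q2). Like the examples in \cite{MNST26,Pit26}, it is built from a surjection with no linear right inverse.

\begin{example}\label{Ex}
We use real scalars. Let $Y := \ell_1 \oplus_1 c_0$, take an operator $q : \ell_1 \to Y$ with $q(B_{\ell_1}) = B_Y$,
and define $Q : Y \to Y$ by $Q(u,v) := qu$. On $X := \ell_1(\Z,Y)$, consider the invertible operator
\[
(Tx)_0 := x_0 + 3Qx_0 + \tfrac{1}{2} x_1, \ \ \ \ \ (Tx)_j := \tfrac{1}{2} x_{j+1} \ \ (j \neq 0).
\]
It is block triangular with respect to the sets of indices $j > 0$, $j = 0$ and $j < 0$.
Two diagonal blocks have norm $1/2$. The difference operator of the middle block is $(\sigma - I) - 3Q$,
which is surjective on bounded sequences because $\|\sigma - I\| \leq 2$ and $3Q(B_Y) = 3B_Y$.
So $L$ is surjective on $\ell_\infty(\Z,X)$, and $T$ has the shadowing property by the open mapping theorem.
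By Theorem~\ref{Main}, $T$ is strongly structurally stable.

If $(T - I)x$ is supported at $j = 0$, then $x_{j+1} = 2x_j$ for $j \geq 1$. Hence $x_1 = 0$ and
\begin{equation}\label{Zero}
((T - I)x)_0 = 3Qx_0.
\end{equation}
So a bounded linear right inverse of $I - T$ would embed $c_0$ linearly into $\ell_1$, which is impossible.
For a generalized hyperbolic operator with projections $P_M$ and $P_N$, the sum
$\sum_{k \geq 0} T^k P_M - \sum_{k \geq 1} T^{-k} P_N$ is such a right inverse. Thus $T$ is not generalized hyperbolic.

Let $\tau : c_0 \to \ov{B}_{c_0}$ be the coordinatewise truncation and let $\eps > 0$.
For $x \in X$ with $x_0 = (u,v)$, let $f(x)$ be supported at $j = 0$, with $f(x)_0 := -3\eps\,(0,\tau v)$.
Then $\|f\|_\infty \leq 3\eps$ and $\Lip(f) \leq 3\eps$. We claim that no uniformly continuous map $g : X \to X$ satisfies
\[
g \circ T = (T+f) \circ g \ \ \ \text{ and } \ \ \ \|g - I\|_\infty \leq 1/2.
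\]
Suppose that $g$ is such a map. For $v \in \ov{B}_{c_0}$, the vector $x$ with $x_j = 2^j (0,v)$ for $j \leq 0$ and $x_j = 0$ for $j > 0$
is fixed by $T$. So $g(x)$ is fixed by $T+f$. Writing $g(x)_0 = (u',v')$, we get $qu' = \eps\,(0,\tau v')$ from (\ref{Zero}).
Thus $U(v) := u'/\eps$ defines a bounded uniformly continuous map $U : \ov{B}_{c_0} \to \ell_1$
with $qU(v) \in c_0$ and $\|qU(v) - v\| \leq 1/2$. Put $v^0 := v$ and $v^{k+1} := 2(v^k - qU(v^k))$. Then
\[
v \mapsto \sum_{k \geq 0} 2^{-k} U(v^k)
\]
is a uniformly continuous right inverse of $q$ on $\ov{B}_{c_0}$.
This contradicts Raynaud's theorem \cite{Ray83} that the unit ball of $c_0$ does not embed uniformly into a stable Banach space,
and in particular not into $\ell_1$.
\end{example}


\section{Some open problems}\label{FinalSection}

Separability was used twice: to write $X$ as a quotient of $\ell_1$ in Lemma~\ref{Green},
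and to find weak$^*$ null functionals in Proposition~\ref{Marks}.
Our method does not decide the nonseparable case of (Q1).

\medskip\noindent
\textbf{Problem A.} Does Theorem~\ref{Main} hold for nonseparable Banach spaces?

\medskip
The obstruction in Example~\ref{Ex} comes from the presence of $c_0$.

\medskip\noindent
\textbf{Problem B.} If $X$ is superreflexive, can the conjugacies in Theorem~\ref{Main} be chosen to be uniform homeomorphisms?


\end{document}
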